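\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\capp}{\operatorname{cap}_p}

\begin{document}
\title{A necessary and sufficient condition for conservation of mass for Leibenson's equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
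We determine exactly when the Leibenson equation with density
\[\rho\,\partial_t u=\Delta_p u^q,\qquad p>1,\quad q>0,\]
conserves mass on an arbitrary Riemannian manifold $M$. This happens if and only if $M$ is $p$-parabolic or $\int_\Omega G^{1/q}\rho=\infty$ for every massive set $\Omega$, where $G$ is a Green potential of $\Delta_p$. We also find an exact formula for the fraction of the mass emitted by a steady source that stays in $M$. The criterion becomes a Wiener type test in $\R^n$ and, for slowly varying densities, a test along geodesic rays in $\HH^n$. Finally, we show that for $q(p-1)\le1$ conservation of mass is not invariant under quasi-isometries of complete manifolds. Hence it cannot be characterized by volume growth or by Sobolev inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected non-compact Riemannian manifold with Riemannian measure $\mu$, and let $\rho$ be a positive continuous function on $M$. This paper is about non-negative solutions of
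\begin{equation}\label{eq}
\rho\,\partial_t u=\Delta_p u^q,\qquad p>1,\quad q>0,
\end{equation}
where $\Delta_p v=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. The principal case is $\rho\equiv1$, known as \textit{Leibenson's equation}. It includes the heat, porous medium, fast diffusion and $p$-Laplace equations. We say that (\ref{eq}) \textit{conserves mass} if, for every initial function $u_0\ge0$ of finite mass, the corresponding solution (defined in Section \ref{secsemi}) satisfies
\begin{equation}\label{cons}
\int_M u(\cdot,t)\rho\,d\mu=\int_M u_0\rho\,d\mu\quad\text{for all }t>0.
\end{equation}

Let $\rho\equiv1$ for the moment and put $D=1-q(p-1)$. In $\R^n$ mass is conserved if $p>nD$ and is lost if $p<nD$; see the survey \cite{Vaz}. For the heat equation on a manifold, (\ref{cons}) is \textit{stochastic completeness}, for which both sharp sufficient conditions and exact criteria are known \cite{Gri}. For the porous medium and fast diffusion equations, conservation and loss of mass were studied under curvature assumptions in \cite{BS,BGV,GMP}. For general $p$ and $q$, S\"urig \cite{Sur} recently proved (\ref{cons}) on complete manifolds whose volume function $V(r)=\mu(B(x_0,r))$ satisfies, for large $r$,
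\begin{equation}\label{surig}
\begin{cases}V(r)\le\exp(Cr^{p/(p-1)})&\text{if }D\le0,\\ V(r)\le Cr^N\text{ with }p>ND&\text{if }D>0.\end{cases}
\end{equation}
In the other direction, he obtained extinction in finite time from Sobolev inequalities \cite{SurExt,Sur}. These conditions are one-sided. As far as we know, a criterion valid on all manifolds has been available only for the linear equation. We give one here for all $p$ and $q$, with no assumption on the geometry.

Let $\F$ be the set of functions $v\in W^{1,p}_{loc}(M)$ for which there are compactly supported Lipschitz functions $\varphi_j$ with $\varphi_j\to v$ in $L^p_{loc}$ and $\nabla\varphi_j\to\nabla v$ in $L^p$. The manifold is \textit{$p$-parabolic} if $1\in\F$ and \textit{$p$-hyperbolic} otherwise. In the latter case we call $P\in\F$ a \textit{potential} if $-\Delta_pP\ge0$. The total mass of the measure $-\Delta_pP$ is the \textit{flux} $\Phi(P)$. Fix any bounded compactly supported function $f\ge0$ with $\int_M f\,d\mu=1$, and define the \textit{Green potential} $G$ by
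\begin{equation}\label{defG}
-\Delta_pG=f,\qquad G\in\F.
\end{equation}
Near infinity, $G$ is comparable to the Green function of $\Delta_p$. The \textit{Green mass} of a measurable set $E\subset M$ is
\begin{equation}\label{defm}
\gm(E)=\inf\{\Phi(P):P\text{ is a potential and }P\ge G\text{ a.e. on }E\}\in[0,1].
\end{equation}
We call a set $\Omega$ \textit{massive} if $\gm(M\setminus\Omega)<1$. Both terms are borrowed from linear potential theory \cite{AE,Gri}. If $p=2$ and $E$ is open, then $\gm(E)$ is the probability that Brownian motion with initial density $f$ ever visits $E$. Note that $G$ and $\gm$ do not depend on $q$ or $\rho$.

Our first main result is the following criterion (cf. Theorem \ref{crit}).

\begin{theorem}\label{critint}
Let $p>1$ and $q>0$. If $M$ is $p$-parabolic, then \emph{(\ref{eq})} conserves mass. If $M$ is $p$-hyperbolic, then \emph{(\ref{eq})} conserves mass if and only if
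\begin{equation}\label{criterion}
\int_\Omega G^{1/q}\rho\,d\mu=\infty\quad\text{for every massive set }\Omega\subset M.
\end{equation}
\end{theorem}

For $p=2$ and $q=1$ this is essentially a theorem of Grigor'yan and Hansen \cite{GH}, which was our model. The single choice $\Omega=M$ in (\ref{criterion}) gives the $L^{1/q}$-Liouville property for $p$-superharmonic functions; see \cite{GPS,Hol,Sur}. Thus the theorem identifies the gap between that property and conservation of mass. For $p=2$ and $\rho\equiv1$ it shows that $\partial_tu=\Delta u^q$ conserves mass if and only if the \emph{linear} operator $G^{1-1/q}\Delta$ is stochastically complete (Corollary \ref{cor}). By contrast, uniqueness of bounded solutions of the fast diffusion equation is governed by $\Delta$ itself \cite{GIM}.

Condition (\ref{criterion}) says that the number
\begin{equation}\label{defgamma}
\gamma=\inf\Big\{\gm(E):\int_{M\setminus E}G^{1/q}\rho\,d\mu<\infty\Big\}
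\end{equation}
equals $1$. Our second main result gives the meaning of $\gamma$ in general (cf. Theorem \ref{fraction}).

\begin{theorem}\label{fractionint}
Let $M$ be $p$-hyperbolic and let $u$ solve $\rho\,\partial_tu=\Delta_pu^q+f$ with a non-negative initial function of finite mass. Then
\[\lim_{t\to\infty}\frac1t\int_Mu(\cdot,t)\rho\,d\mu=\gamma.\]
\end{theorem}

The number $\gamma$ can be computed in situations without symmetry. In $\R^n$, with an arbitrary density, it is $0$ or $1$, and a Wiener type series decides which (Theorem \ref{euclid}). In $\HH^n$, with a slowly varying density, it is the measure of the set of directions in which an explicit integral diverges (Theorem \ref{hyper}). The latter formula leads to the third result (cf. Section \ref{secqi}).

\begin{theorem}\label{qiint}
Let $\rho\equiv1$ and $q(p-1)\le1$. There are two complete manifolds, related by a bi-Lipschitz diffeomorphism, such that \emph{(\ref{eq})} conserves mass on one of them and not on the other.
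\end{theorem}

For the heat equation this is due to Lyons \cite{Lyo}. It shows that no hypothesis which is stable under quasi-isometries, such as (\ref{surig}) or a Sobolev inequality, can be both necessary and sufficient.

Let us describe the method. Loss of mass is equivalent to the existence of a function $0\le v\le G$ with $\int v^{1/q}\rho<\infty$ that carries positive flux to infinity. For $p=2$ one passes between such functions and the potentials in (\ref{defm}) by subtracting from $G$. For $p\neq2$ there is no subtraction, and $p$-harmonic measure is no substitute for Brownian motion, since it is not even subadditive on null sets \cite{LMW}. We show that linearity nevertheless reappears at infinity. The flux of $v$ is an average of $(v/G)^{p-1}$ (Lemma \ref{flux}), and this average can be localized to a set where another such function is small, or large, compared with $G$ (Lemma \ref{local}).

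The paper is organized as follows. Section \ref{secsol} defines solutions and collects facts about potentials. Section \ref{secest} contains the key integral estimates. In Section \ref{seccons} we prove Theorems \ref{critint} and \ref{fractionint} and derive some consequences, among them the sufficiency of (\ref{surig}). Section \ref{secex} treats $\R^n$ and $\HH^n$, and Section \ref{secqi} proves Theorem \ref{qiint}. Extinction in finite time is not studied here.

The letters $c,C$ stand for positive constants that may vary from line to line, and $a\simeq b$ means $ca\le b\le Ca$.

\section{Solutions and potentials}\label{secsol}

Integrals without an indicated domain or measure are taken over $M$ with respect to $\mu$. We write
\[\sigma=1/q,\qquad\av(\xi)=|\xi|^{p-2}\xi,\qquad L^s_\rho=L^s(M,\rho\mu),\qquad\|u\|=\int|u|\rho.\]

\subsection{Functions of finite energy}

We use the following standard facts, as well as the local theory of $\Delta_p$ (continuity, the weak Harnack and mean value inequalities, comparison) from \cite{HKM}.

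\begin{enumerate}
\item[(F1)] If $v_j\in\F$, $v_j\to v$ in $L^p_{loc}$ and $\nabla v_j$ is bounded in $L^p$, then $v\in\F$ by Mazur's lemma. Hence $\Theta(v_1,\dots,v_k)\in\F$ whenever $v_i\in\F$ and $\Theta$ is L/ipschitz with $\Theta(0)=0$.
\item[(F2)] If $M$ is $p$-hyperbolic, then $\F$ with the norm $\|\nabla v\|_{L^p}$ is a uniformly convex Banach space, continuously embedded in $W^{1,p}_{loc}$ \cite{Tro}.
\item[(F3)] Functions in $W^{1,p}_{loc}$ have quasi-continuous representatives, which we always use. A sequence converging in $W^{1,p}_{loc}$ has a subsequence converging quasi-everywhere \cite{HKM}. If $v\in\F$ and $\nu_v:=-\Delta_pv$ is a finite signed measure, then $\nu_v$ does not charge sets of zero $p$-capacity \cite{BGO}. Hence
\begin{equation}\label{weak}
\int\langle\av(\nabla v),\nabla\psi\rangle=\int\psi\,d\nu_v\quad\text{for all }\psi\in\F\cap L^\infty.
\end{equation}
\end{enumerate}
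For $v$ as in (F3) we define the flux by $\Phi(v)=\nu_v(M)$.

Let $v_1,v_2\in\F$ and $\Delta_pv_i\in L^1$. Testing with $\min((v_1-v_2)_+/\varepsilon,1)$ and using the monotonicity of $\av$, we get Kato's inequality
\begin{equation}\label{kato}
\int_{\{v_1>v_2\}}(\Delta_pv_1-\Delta_pv_2)\le0.
\end{equation}

\subsection{The semigroup}\label{secsemi}

Put $Au=-\rho^{-1}\Delta_pu^q$ on the domain
\[\dom A=\{u\in L^1_\rho\cap L^\infty:\ u\ge0,\ u^q\in\F,\ \Delta_pu^q\in L^1\}.\]
By (\ref{kato}), for $h>0$ and $u,w\in\dom A$,
\begin{equation}\label{accr}
\|(u-w)_+\|\le\|(u+hAu-w-hAw)_+\|.
\end{equation}
Given $0\le\phi\in L^1_\rho\cap L^\infty$, let $v$ be the unique minimizer of
\begin{equation}\label{funct}
\frac hp\int|\nabla v|^p+\int\Big(\frac{|v|^{1+\sigma}}{1+\sigma}-\phi v\Big)\rho\quad\text{on }\F\cap L^{1+\sigma}_\rho.
\end{equation}
Truncation shows that $0\le v\le\|\phi\|_{L^\infty}^q$. Set $J_h\phi=v^\sigma$. Testing the Euler--Lagrange equation with $\min(v/\varepsilon,1)$ gives $\|J_h\phi\|\le\|\phi\|$. Hence $J_h\phi\in\dom A$ and $J_h\phi+hAJ_h\phi=\phi$. As $h\to0$, the functions $v$ form a minimizing family for the second integral in (\ref{funct}), so $v\to\phi^q$ in $L^{1+\sigma}_\rho$. Together with $\|J_h\phi\|\le\|\phi\|$, this gives $J_h\phi\to\phi$ in $L^1_\rho$. Thus $\dom A$ is dense in the positive cone of $L^1_\rho$.

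The Crandall--Liggett theorem \cite{CL} states the following. If $B$ is an accretive operator in a Banach space and the range of $I+hB$ contains $\overline{\dom B}$ for all $h>0$, then $(I+\frac tkB)^{-k}$ converges pointwise, as $k\to\infty$, to a continuous semigroup of contractions on $\overline{\dom B}$. We apply it to the closure of $A-g$, where $g=0$ or $g=f/\rho$. The orbits of the resulting semigroup are, by definition, the \textit{solutions} of $\rho\,\partial_tu=\Delta_pu^q+\rho g$. For $g=0$ we denote the semigroup by $S_t$.

\begin{remark}
This is the usual notion of solution in the $L^1$ theory \cite{Vaz}. On a complete manifold, a bounded weak solution in the sense of \cite{Sur} with $u_0\in L^1$ coincides with $S_tu_0$. Indeed, testing with approximations of $\operatorname{sign}(u^q-w^q)$ for $w\in\dom A$, as in \cite{Ott}, yields B\'enilan's integral inequalities, which characterize $S_tu_0$ \cite{Ben}. This standard identification is not used in the proofs below.
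\end{remark}

For bounded $u_0$, the solution at time $t$ is thus the limit, as $k\to\infty$ with $h=t/k$, of
\[u_k=J_h(u_{k-1}+hg)\in\dom A.\]
Integrating the equation for $u_k$, and using (\ref{accr}), we obtain
\begin{align}
\|u_k\|&=\|u_{k-1}\|+h\|g\|-h\Phi(u_k^q),\label{step}\\
\|u_k-w\|&\le\|u_0-w\|+kh\|Aw-g\|\quad\text{for all }w\in\dom A.\label{drift}
\end{align}
Since $S_t$ is a contraction, the lost mass is monotone in the initial function:
\begin{equation}\label{mono}
0\le u_0\le\tilde u_0\quad\Longrightarrow\quad0\le\|u_0\|-\|S_tu_0\|\le\|\tilde u_0\|-\|S_t\tilde u_0\|.
\end{equation}

\begin{lemma}\label{loss}
Let $0\le u_0\in L^1_\rho\cap L^\infty$ and $\varepsilon>0$. There is $t_0>0$ with the following property. If $w\in\dom A$ and $\int_{\{u>w\}}\rho Aw\ge a$ for all $u$ with $\|u-u_0\|\le\varepsilon$, then
\[\|S_tu_0\|\le\|\max(u_0,w)\|-at\quad\text{for }0<t\le t_0.\]
\end{lemma}

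\begin{proof}
By (\ref{drift}) and the density of $\dom A$, there is $t_0$ such that $\|u_k-u_0\|\le\varepsilon$ whenever $kh\le t_0$. Integrating the equation for $u_k$ over $\{u_k>w\}$ and using (\ref{kato}), we get
\[\|(u_k-w)_+\|\le\|(u_{k-1}-w)_+\|-ha.\]
Hence $\|u_k\|\le\|w\|+\|(u_0-w)_+\|-kha$, and the claim follows.
\end{proof}

\subsection{Potentials}

From now on $M$ is $p$-hyperbolic, unless stated otherwise. By (F2), problem (\ref{defG}) has a unique solution $G$. It is continuous and positive, and it is bounded by its maximum on the support of $f$. Every potential is non-negative, and is either zero or locally bounded away from zero.

For a measurable set $E$, let $R_E$ be the element of least norm in the closed convex set $\{\psi\in\F:\psi\ge G\text{ a.e. on }E\}$. It is a potential, and
\begin{equation}\label{harm}
\int\langle\av(\nabla R_E),\nabla\psi\rangle=0\quad\text{if }\psi\in\F\text{ vanishes a.e. on }E.
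\end{equation}

\begin{lemma}\label{green}
We have $R_E\le G$ and $\gm(E)=\Phi(R_E)$. Moreover, $\gm$ is countably subadditive.
\end{lemma}

\begin{proof}
Let $P$ be a potential with $P\ge G$ a.e. on $E$, and write $R=R_E$. Testing $-\Delta_pP\ge0$ with $(R-P)_+$ and using H\"older's inequality, we get $\int_{\{R>P\}}|\nabla P|^p\le\int_{\{R>P\}}|\nabla R|^p$. So $\min(R,P)$ is also a minimizer, whence $R\le P$. In particular, $R\le G$.

To prove that $\Phi(R)\le\Phi(P)$, we may assume $P\not\equiv0$ and $\Phi(P)<\infty$. Let $\lambda>1$, let $\zeta\in C_0^\infty(M)$ with $0\le\zeta\le1$, and put $\psi=\min((\lambda P-R)/\varepsilon,1)$. For small $\varepsilon$ we have $\psi\ge\zeta$. By the monotonicity of $\av$,
\[\int\langle\av(\nabla R),\nabla\zeta\rangle\le\int\langle\av(\nabla R),\nabla\psi\rangle\le\int\langle\av(\lambda\nabla P),\nabla\psi\rangle\le\lambda^{p-1}\Phi(P).\]
Taking the supremum over $\zeta$ and letting $\lambda\to1$, we obtain $\gm(E)=\Phi(R)$.

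Given $E_1$ and $E_2$, solve $\Delta_pP=\Delta_pR_{E_1}+\Delta_pR_{E_2}$ in $\F$. Testing with $(R_{E_i}-P)_+$ gives $P\ge R_{E_i}$, so $\gm(E_1\cup E_2)\le\gm(E_1)+\gm(E_2)$. Finally, if $E_j\uparrow E$, then $R_{E_j}\to R_E$ in $\F$ by uniform convexity, and therefore $\gm(E)\le\liminf\gm(E_j)$.
\end{proof}

\section{Integral estimates for quotients}\label{secest}

Let $\PP$ be the set of all $w\in\F$ such that $0\le w\le G$ and $\nu_w$ is a finite signed measure. Put
\[W(\xi_1,\xi_0)=\langle\av(\xi_1)-\av(\xi_0),\xi_1-\xi_0\rangle\ge0.\]
For $w\in\PP$ and $z=w/G$, define
\begin{equation}\label{defB}
B_w=\av(\nabla w)-z^{p-1}\av(\nabla G),\qquad e_w=\langle B_w,\nabla z\rangle=\frac{W(\nabla w,z\nabla G)}{G}.
\end{equation}
Both vanish a.e. on $\{w=0\}$. The flow of $w$ is thus a multiple of the flow of $G$ plus the error $B_w$, and $e_w$ measures the size of this error. A similar density appears in the ground state representation of \cite{PTT}.

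\subsection{A Caccioppoli type inequality}

It is well known that, with $t=|\xi_1-\xi_0|$ and $\phi(t)=(|\xi_0|+t)^{p-2}t$,
\begin{equation}\label{elem}
|\av(\xi_1)-\av(\xi_0)|\simeq\phi(t),\qquad W(\xi_1,\xi_0)\simeq t\phi(t).
\end{equation}
The next lemma is a form of the shifted Young inequality of \cite{DE}. Set $p_-=\min(1,p-1)$, $p_+=\max(1,p-1)$ and $b=p_+/p_-$.

\begin{lemma}\label{young}
For all vectors $\xi_0,\xi_1,\xi_2$ and all $0<\theta\le1$,
\begin{multline*}
|\av(\xi_1)-\av(\xi_0)|\,|\xi_2-\xi_0|+|\av(\xi_2)-\av(\xi_0)|\,|\xi_1-\xi_0|\\
\le\theta W(\xi_1,\xi_0)+C\theta^{-b}W(\xi_2,\xi_0).
\end{multline*}
\end{lemma}

\begin{proof}
Let $t_i=|\xi_i-\xi_0|$ and $0<\lambda\le1$. Note that $p_-\le t\phi'(t)/\phi(t)\le p_+$. By (\ref{elem}), the left side is at most $C\lambda^{p_-}W(\xi_1,\xi_0)$ if $t_2\le\lambda t_1$, and at most $C\lambda^{-p_+}W(\xi_2,\xi_0)$ otherwise. Choose $\lambda=(\theta/C)^{1/p_-}$.
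\end{proof}

We now test two equations with functions of the quotient, in the manner of \cite{DS,Lin}.

\begin{lemma}\label{cacc}
For $w\in\PP$, $z=w/G$ and $0<\alpha\le1$,
\[\alpha\int_{\{w>0\}}z^{\alpha-1}e_w\le|\nu_w|(M).\]
In particular, $e_w\in L^1$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $z_\varepsilon=w/(G+\varepsilon)\in\F$ and
\[h(t)=(t+\varepsilon)^\alpha-\varepsilon^\alpha,\qquad\tilde h(t)=\int_0^t\tau^{p-1}h'(\tau)\,d\tau.\]
Test the equation for $w$ with $h(z_\varepsilon)$ and the equation for $G$ with $\tilde h(z_\varepsilon)$, and subtract. Since $\nabla z_\varepsilon=(\nabla w-z_\varepsilon\nabla G)/(G+\varepsilon)$, we obtain
\[\int h'(z_\varepsilon)\frac{W(\nabla w,z_\varepsilon\nabla G)}{G+\varepsilon}=\int h(z_\varepsilon)\,d\nu_w-\int\tilde h(z_\varepsilon)f\le|\nu_w|(M).\]
Let $\varepsilon\to0$ and apply Fatou's lemma.
\end{proof}

\subsection{The flux at infinity}

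For $s>0$ set $L_s=\{s<G<2s\}$, $\eta_s=\min((G/s-1)_+,1)\in\F$ and
\[d\omega_s=\langle\av(\nabla G),\nabla\eta_s\rangle\,d\mu=s^{-1}|\nabla G|^p1_{L_s}\,d\mu.\]
For small $s$ we have $\omega_s(M)=\int f\eta_s=1$, so $\omega_s$ is a probability measure.

\begin{lemma}\label{flux}
For every $w\in\PP$,
\begin{equation}\label{fluxeq}
\lim_{s\to0}\int|B_w||\nabla\eta_s|=0\qquad\text{and}\qquad\Phi(w)=\lim_{s\to0}\int\Big(\frac wG\Big)^{p-1}d\omega_s.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{young} with $\xi_0=z\nabla G$, $\xi_1=(z+1)\nabla G$ and $\xi_2=\nabla w$ gives
\[|B_w||\nabla G|\le C\theta|\nabla G|^p+C\theta^{-b}Ge_w.\]
Hence $\int|B_w||\nabla\eta_s|\le C\theta+C\theta^{-b}\int_{L_s}e_w$. The last integral tends to $0$ as $s\to0$, because $e_w\in L^1$. This proves the first claim. The second follows from
\[\int\eta_s\,d\nu_w=\int z^{p-1}d\omega_s+\int\langle B_w,\nabla\eta_s\rangle,\]
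since $\eta_s\to1$ pointwise.
\end{proof}

\subsection{Localization}

The next lemma is the core of the paper. Suppose that $w$ is locally close to $G$ (or to $0$), and almost solves the same equation on a set defined by a second function $v$. We show that $w/G$ is then close to $1$ (or to $0$) at infinity within that set. Outside the set, only a bound on the total variation of $\nu_w$ is needed. The drift term in the proof has no direct bound. We estimate it in a dual norm, a device familiar from non-reversible Markov processes \cite{GL}.

\begin{lemma}\label{local}
Let $v\in\PP$, let $\chi\in C^2[0,1]$ be constant near $0$, and put $\varphi=\chi((v/G)^{p-1})$. Let $\lambda\in\{0,1\}$, and assume that $w_j\in\PP$ satisfy
\begin{equation}\label{hyp}
\sup_j|\nu_{w_j}|(M)<\infty,\qquad w_j\to\lambda G\text{ in }\F,\qquad\int|\varphi|\,d|\nu_{w_j}-\lambda\nu_G|\to0.
\end{equation}
Then
\[\lim_{j\to\infty}\limsup_{s\to0}\Big|\int\Big(\Big(\frac{w_j}G\Big)^{p-1}-\lambda\Big)\varphi\,d\omega_s\Big|=0.\]
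\end{lemma}

\begin{proof}
Arguing with subsequences, we may assume that $w_j\to\lambda G$ quasi-everywhere and $\nabla w_j\to\lambda\nabla G$ a.e. We abbreviate
\[w=w_j,\quad z=\frac wG,\quad Z=z^{p-1},\quad y=\frac vG,\quad Y=y^{p-1},\quad X=\av(\nabla G),\quad\eta=\eta_s.\]
Choose $\delta>0$ such that $\chi$ is constant on $[0,\delta^{p-1}]$, and let $U=\{y>\delta\}$. The constants below may depend on $\chi$ and $\delta$, but not on $j$ or $s$. All test functions will be products of $\eta$ with Lipschitz functions of $y$ and $z$. They belong to $\F\cap L^\infty$ by (F1).

\emph{Step 1: the basic identity.} Test the equations for $w$ and $G$ with $\varphi\eta$. As $\av(\nabla w)-\lambda X=(Z-\lambda)X+B_w$, we get
\begin{equation}\label{basic}
\int(Z-\lambda)\varphi\,d\omega_s=\int\varphi\eta\,d(\nu_w-\lambda\nu_G)-\int\varphi\langle B_w,\nabla\eta\rangle-\int\eta\langle B_w,\nabla\varphi\rangle-T,
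\end{equation}
with the drift term
\[T=\int_U\eta(Z-\lambda)\chi'(Y)\langle X,\nabla Y\rangle.\]

\emph{Step 2: the drift term.} For $0<\varepsilon<1$ put
\[\psi=\eta\,\big(\max(z,\varepsilon)^{p-1}-\lambda\big)\,\chi'(Y).\]
Test the equation for $G$ with $Y\psi$ and the equation for $v$ with $\psi$. Since $\av(\nabla v)=YX+B_v$, subtraction gives
\[\int_U\psi\langle X,\nabla Y\rangle=\int Y\psi\,d\nu_G-\int\psi\,d\nu_v+\int\langle B_v,\nabla\psi\rangle.\]
The left side tends to $T$ as $\varepsilon\to0$. On the right we expand $\nabla\psi$ and use $|B_v||\nabla y|\le Ce_v$, which follows from (\ref{elem}). This yields
\begin{equation}\label{Test}
|T|\le C\int|Z-\lambda|\,d\pi+C\int|B_v||\nabla\eta|+C\int_{U\cap\{z>0\}}|B_v|\,z^{p-2}|\nabla z|,
\end{equation}
where $\pi=\nu_G+|\nu_v|+e_v\mu$. This measure is finite and does not charge sets of zero capacity. Put
\[Q_j=1_{U\cap\{z>0\}}\big(|B_w||\nabla y|+|B_v|\,z^{p-2}|\nabla z|\big).\]
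By (\ref{basic}), (\ref{Test}) and Lemma \ref{flux},
\[\limsup_{s\to0}\Big|\int(Z-\lambda)\varphi\,d\omega_s\Big|\le\int|\varphi|\,d|\nu_w-\lambda\nu_G|+C\int|Z-\lambda|\,d\pi+C\int Q_j.\]
As $j\to\infty$, the first term on the right tends to $0$ by (\ref{hyp}), and the second by dominated convergence. It remains to show that $\int Q_j\to0$.

\emph{Step 3: the mixed term.} On $U\cap\{z>0\}$ set $\xi_0=\nabla G$, $\xi_1=\nabla w/z$ and $\xi_2=\nabla v/y$. Then
\[\nabla z=\frac zG(\xi_1-\xi_0),\qquad B_w=Z\big(\av(\xi_1)-\av(\xi_0)\big),\qquad e_w=\frac{z^p}GW(\xi_1,\xi_0),\]
and the same formulas hold for $v$, $y$, $Y$, $\xi_2$. As $y\le1$, the function $Q_j$ is at most $Z/G$ times the left side in Lemma \ref{young}. Apply that lemma with $\theta z^\alpha$ in place of $\theta$, where $\alpha=\frac{p-1}{2b}\le\frac12$. Since $y>\delta$ on $U$, we obtain
\[Q_j\le\theta z^{\alpha-1}e_w+C\theta^{-b}z^{(p-1)/2}e_v.\]
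Thus $(Q_j-\theta z^{\alpha-1}e_w)_+$, taken to be $0$ where $z=0$, is dominated by the fixed integrable function $C\theta^{-b}e_v$. It also tends to $0$ a.e. Indeed, if $\lambda=0$, then $z\to0$. If $\lambda=1$, then $z\to1$, $\nabla z\to0$ and $B_w\to0$, so that $Q_j\to0$. By dominated convergence and Lemma \ref{cacc},
\[\limsup_{j\to\infty}\int Q_j\le\frac\theta\alpha\sup_j|\nu_{w_j}|(M).\]
Letting $\theta\to0$ completes the proof.
\end{proof}

\section{Conservation of mass}\label{seccons}

For $j\in\mathbb{N}$ let $w_j=(J_j(jf/\rho))^q$, so that
\begin{equation}\label{absorb}
-\Delta_pw_j+\frac1j\rho w_j^\sigma=f.
\end{equation}
We have $\|w_j^\sigma\|\le j$, hence $|\nu_{w_j}|(M)\le2$. By (\ref{kato}), $w_j\le G$. Thus $w_j\in\PP$. Comparison with compactly supported functions in (\ref{funct}) shows that $(w_j)$ is a minimizing sequence for $\frac1p\int|\nabla v|^p-\int fv$ on $\F$. By uniform convexity, $w_j\to G$ in $\F$.

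\begin{proposition}\label{dual}
Let $\gamma$ be given by \emph{(\ref{defgamma})}.
\begin{enumerate}
\item[(i)] If $v\in\PP$ and $\int v^\sigma\rho<\infty$, then $\Phi(v)\le1-\gamma$.
\item[(ii)] $\Phi(w_j)\to1-\gamma$ as $j\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a small $\delta>0$. Choose Lipschitz functions $\varphi_j$ with compact supports $K_j$ such that $\varphi_j\to G$ in $\F$. Put
\[E_j=\{v\le\delta G\}\setminus K_j,\qquad P_j=R_{E_j}.\]
Since $\int_{\{v>\delta G\}}G^\sigma\rho\le\delta^{-\sigma}\int v^\sigma\rho$, the set $E_j$ is admissible in (\ref{defgamma}). So $\gamma\le\Phi(P_j)\le1$ and $P_j\in\PP$ by Lemma \ref{green}. The function $G-\varphi_j$ competes in the definition of $R_{E_j}$, whence $P_j\to0$ in $\F$. By (\ref{harm}) with $\psi=(v-\delta G)_+$, the measure $\nu_{P_j}$ does not charge $\{v>\delta G\}$.

Choose $\chi\in C^2[0,1]$ vanishing on $[0,\delta^{p-1}]$, with $0\le\chi\le1$ and $\chi(t)\ge t-2\delta^{p-1}$. Lemma \ref{local} applies to the sequence $P_j$ with $\lambda=0$. Moreover,
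\[\Big(\frac{P_j}G\Big)^{p-1}\le\Big(\frac{P_j}G\Big)^{p-1}\varphi+1-\varphi\le\Big(\frac{P_j}G\Big)^{p-1}\varphi+1-\Big(\frac vG\Big)^{p-1}+2\delta^{p-1}.\]
Integrate with respect to $\omega_s$, let $s\to0$ using Lemma \ref{flux}, and then let $j\to\infty$. We get $\gamma\le1-\Phi(v)+2\delta^{p-1}$, and $\delta$ is arbitrary.

(ii) Let $E$ be admissible in (\ref{defgamma}) and take $v=R_E$. Choose $\chi\in C^2[0,1]$ equal to $1$ near $0$, with $\chi(1)=0$ and $1-t\le\chi(t)\le1$. Then $\varphi=0$ a.e. on $E$, so
\[\int\varphi\,d|\nu_{w_j}-\nu_G|\le\frac1j\int_{M\setminus E}G^\sigma\rho\to0.\]
Hence Lemma \ref{local} applies with $\lambda=1$. This time we integrate the inequality
\[\Big(\frac{w_j}G\Big)^{p-1}\ge\Big(\Big(\frac{w_j}G\Big)^{p-1}-1\Big)\varphi+1-\Big(\frac vG\Big)^{p-1}\]
and obtain $\liminf\Phi(w_j)\ge1-\Phi(v)=1-\gm(E)$. Optimizing over $E$ and using (i), we conclude.
\end{proof}

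\begin{theorem}\label{fraction}
Every solution of $\rho\,\partial_tu=\Delta_pu^q+f$ with $0\le u_0\in L^1_\rho$ satisfies $\|u(\cdot,t)\|/t\to\gamma$ as $t\to\infty$. If $u_0=0$, then $\|u(\cdot,t)\|\ge\gamma t$ for all $t>0$.
\end{theorem}

\begin{proof}
By the contraction property we may assume $u_0=0$. Let $u_k$ be the approximations with $g=f/\rho$. If $u_{k-1}^q\le G$, then on $\{u_k^q>G\}$ we have
\[\Delta_pu_k^q-\Delta_pG=\rho\,(u_k-u_{k-1})/h>0.\]
By (\ref{kato}) this set is null. So $u_k^q\in\PP$ for all $k$. Now (\ref{step}) and Proposition \ref{dual}(i) give $\|u_k\|\ge kh\gamma$, that is, $\|u(\cdot,t)\|\ge\gamma t$.

For the upper bound take $w=w_j^\sigma$ in (\ref{drift}). By (\ref{absorb}), $\|Aw-g\|=\|w\|/j=1-\Phi(w_j)$. Hence
\[\|u(\cdot,t)\|\le2\|w_j^\sigma\|+t(1-\Phi(w_j)).\]
Divide by $t$, let $t\to\infty$, and then use Proposition \ref{dual}(ii).
\end{proof}

The next theorem contains Theorem \ref{critint}. Condition (b) is a non-linear version of the Green formula by which Grigor'yan and Masamune \cite{GM} characterized stochastic completeness.

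\begin{theorem}\label{crit}
If $M$ is $p$-hyperbolic, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Equation \emph{(\ref{eq})} conserves mass.
\item[(b)] $\int\Delta_pv=0$ for all bounded non-negative $v\in\F$ with $\Delta_pv\in L^1$ and $\int v^{1/q}\rho<\infty$.
\item[(c)] $\gamma=1$, that is, \emph{(\ref{criterion})} holds.
\end{enumerate}
If $M$ is $p$-parabolic, then \emph{(a)} and \emph{(b)} hold.
\end{theorem}

\begin{proof}
In the $p$-parabolic case, (b) is (\ref{weak}) with $\psi=1$, and (a) follows by (\ref{step}) and density. Let $M$ be $p$-hyperbolic.

(a)$\Rightarrow$(b). Let $v$ be as in (b). Applying (\ref{kato}) to $v$ and $-\varepsilon G$ and letting $\varepsilon\to0$, we see that $\Phi(v)\ge0$. Suppose that $\Phi(v)>0$. Put $w=v^\sigma\in\dom A$ and choose $u_0\in L^1_\rho\cap L^\infty$ with $u_0>w$ everywhere. As $u\to u_0$ in $L^1_\rho$, we have $\int_{\{u>w\}}\rho Aw\to\Phi(v)$. Lemma \ref{loss} then gives $\|S_tu_0\|\le\|u_0\|-t\Phi(v)/2$ for small $t$, contrary to (a).

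(b)$\Rightarrow$(c). We have $\Phi(w_j)=0$ for all $j$, so $\gamma=1$ by Proposition \ref{dual}(ii).

(c)$\Rightarrow$(a). Let $\phi\ge0$ be bounded with compact support, and let $v=(J_h\phi)^q$. Choose $C$ such that $v\le CG$ on the support of $\phi$. On $\{v>CG\}$ we have $\Delta_pv=\rho v^\sigma/h>0\ge\Delta_p(CG)$, so this set is null by (\ref{kato}). Thus $v/C\in\PP$, and Proposition \ref{dual}(i) gives $\Phi(v)\le0$. Hence $\|J_h\phi\|=\|\phi\|$. By (\ref{accr}) this extends to all $0\le\phi\in L^1_\rho\cap L^\infty$. Therefore $S_t$ preserves the mass of bounded initial functions, and by density of all of them.
\end{proof}

In particular, the validity of (\ref{criterion}) does not depend on the choice of $f$.

\subsection{Singular case}

When $q(p-1)<1$, either every solution conserves mass or no non-zero solution does, even for a short time.

\begin{proposition}
Assume that $m:=q(p-1)<1$ and that \emph{(\ref{criterion})} fails. Then $\|S_tu_0\|<\|u_0\|$ for all $t>0$ and all non-zero $0\le u_0\in L^1_\rho$.
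\end{proposition}

\begin{proof}
By (\ref{mono}) we may assume that $u_0$ is bounded. Choose $f$ vanishing outside $\{u_0>0\}$, and then $j$ with $a:=\Phi(w_j)>0$. For $w=\lambda w_j^\sigma$, equation (\ref{absorb}) gives
\[\int_{\{u>w\}}\rho Aw\ge\lambda^m\Big(a-\int_{\{u\le w\}}f\Big)\ge\frac{\lambda^ma}2,\]
provided that $\lambda\le\varepsilon$ and $\|u-u_0\|\le\varepsilon$ with $\varepsilon$ small enough. By Lemma \ref{loss},
\[\|S_tu_0\|\le\|u_0\|+\lambda\|w_j^\sigma\|-\lambda^mat/2\quad\text{for }t\le t_0,\]
where $t_0$ does not depend on $\lambda$. As $m<1$, the right side is less than $\|u_0\|$ for small $\lambda$. Since the mass is non-increasing, the claim follows for all $t$.
\end{proof}

\subsection{Critical exponent and Liouville property}

\begin{corollary}\label{cor}
Let $M$ be $p$-hyperbolic.
\begin{enumerate}
\item[(i)] If \emph{(\ref{eq})} conserves mass for some $q$, then it does so for all larger $q$.
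\item[(ii)] Equation \emph{(\ref{eq})} conserves mass if and only if the Trudinger equation $\tilde\rho\,\partial_tu=\Delta_pu^{1/(p-1)}$ with density $\tilde\rho=\rho G^{1/q-p+1}$ does. For $p=2$ this means that Brownian motion $X_t$ on $M$, with lifetime $\zeta$, satisfies
\[\int_0^\zeta(\rho G^{1/q-1})(X_t)\,dt=\infty\quad\text{almost surely.}\]
\item[(iii)] If \emph{(\ref{eq})} conserves mass, then every $p$-superharmonic function $v\ge0$ with $\int v^{1/q}\rho<\infty$ vanishes identically.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from (\ref{criterion}), because $G$ is bounded. For (ii), observe that $G^{1/q}\rho=G^{p-1}\tilde\rho$. If $p=2$, the displayed integral is the lifetime of the diffusion generated by $\tilde\rho^{-1}\Delta$ \cite[Section 6.2]{FOT}.

For (iii), suppose that $v\not\equiv0$. Then $v\ge cG$ on the support of $f$. Now $G$ is the increasing limit of the solutions of (\ref{defG}) with zero boundary values on an exhaustion of $M$. So the comparison principle gives $v\ge cG$ on $M$. This contradicts (\ref{criterion}) with $\Omega=M$.
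\end{proof}

The converse of (iii) is false; see Remark \ref{remliou}, and \cite{BPS} for the linear case.

\begin{remark}\label{volume}
Let us check that (\ref{surig}) implies condition (b) of Theorem \ref{crit}. Let $M$ be complete and $\rho\equiv1$, and suppose that $v\le1$ violates (b). Testing with $(v+\delta)^\varepsilon-\delta^\varepsilon$ and letting $\delta\to0$ gives $\varepsilon\int v^{\varepsilon-1}|\nabla v|^p\le C$ for $0<\varepsilon<1$. Let $A_r=B(x_0,2r)\setminus B(x_0,r)$. Testing with a cut-off function of $B(x_0,r)$ gives $\int_{A_r}|\nabla v|^{p-1}\ge cr$ for large $r$. Hence, by H\"older's inequality,
\[c\,\varepsilon^{p-1}r^p\le\int_{A_r}v^{(1-\varepsilon)(p-1)}\le I_r^a\,V(2r)^{1-a},\qquad I_r=\int_{A_r}v^\sigma,\]
whenever $a:=(1-\varepsilon)q(p-1)\le1$. On the other hand, $\sum_jI_{2^j}<\infty$.

If $D>0$, a small $\varepsilon$ now contradicts (\ref{surig}). If $D<0$, the choice $a=1$ gives a contradiction regardless of $V$, so the range of $q$ in Theorem \ref{qiint} is optimal. If $D=0$, take $\varepsilon=1/\ell$ with $\ell=\max(2,\log V(2r))$. Then $I_r\ge cr^p\ell^{1-p}$. This contradicts (\ref{surig}), and also the weaker condition $\int^\infty(r/\log V(r))^{p-1}dr=\infty$ proposed in \cite{Hol,Sur}.
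\end{remark}

\section{Euclidean and hyperbolic spaces}\label{secex}

In this section $f$ is radial, so that $G$ is radial too. The density $\rho$ need not be.

\subsection{A Wiener type test in \texorpdfstring{$\R^n$}{Euclidean space}}

Let $1<p<n$ and $A_j=\{2^j\le|x|<2^{j+1}\}$. Denote by $\capp$ the $p$-capacity in $\R^n$.

\begin{theorem}\label{euclid}
In $\R^n$, equation \emph{(\ref{eq})} fails to conserve mass if and only if there is a measurable set $E$ such that
\begin{equation}\label{wiener}
\sum_{j\ge0}\frac{\capp(E\cap A_j)}{2^{j(n-p)}}<\infty\qquad\text{and}\qquad\int_{\R^n\setminus E}(1+|x|)^{-\frac{n-p}{q(p-1)}}\rho\,dx<\infty.
\end{equation}
In that case $\gamma=0$.
\end{theorem}

Note that the terms of the series are not raised to the power $1/(p-1)$, as they are in the classical Wiener criterion.

\begin{proof}
For large $|x|$ we have $G=c|x|^{-(n-p)/(p-1)}$. The equilibrium potential of $E\cap A_j$ has flux $\capp(E\cap A_j)$, so
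\[\gm(E\cap A_j)\le C2^{-j(n-p)}\capp(E\cap A_j).\]
Under (\ref{wiener}), Lemma \ref{green} gives $\gm(E\cap\{|x|\ge2^J\})\to0$ as $J\to\infty$. Hence $\gamma=0$.

Conversely, let $E$ be admissible in (\ref{defgamma}) with $\gm(E)<1$. Put $P=R_E$ and $y=P/G$. After removing a null set from $E$, we may assume that $y=1$ on $E$. For small $s$, the set $L_s$ is a dilate $RA$ of a fixed annulus $A$, and $\omega_s$ is comparable to the normalized Lebesgue measure on it. By (\ref{fluxeq}) there is $\varepsilon\in(0,\frac14)$ such that $y\le1-2\varepsilon$ on a fixed proportion of $L_s$, for all small $s$.

Let $N(t)=(1+t)^{p-2}t^2$. This function is convex and doubling. By (\ref{elem}), $e_P\simeq R^{-n}N(R|\nabla y|)$ on $L_s\cap\{y>\frac12\}$. Hence the function $\psi(x)=(y(Rx)-1+2\varepsilon)_+$ satisfies
\[\int_AN(|\nabla\psi|)\le C\int_{L_s}e_P.\]
Since $\psi$ vanishes on a fixed proportion of $A$, we have $\psi(x)\le C\int_A|\nabla\psi(x')|\,|x-x'|^{1-n}dx'$ a.e. in $A$. Jensen's inequality then gives $\int_AN(\psi)\le C\int_AN(|\nabla\psi|)$. So the measure of $\{\psi>\varepsilon\}$ is at most $C\int_{L_s}e_P$. As $t^p\le C(1+N(t))$, we obtain
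\[\|(\psi-\varepsilon)_+\|^p_{W^{1,p}(A)}\le C\int_{L_s}e_P.\]
The function $(\psi-\varepsilon)_+$ equals $\varepsilon$ on $A\cap R^{-1}E$. Extending it to $W^{1,p}(\R^n)$, we get
\[R^{p-n}\capp(E\cap L_s)\le C\int_{L_s}e_P.\]
Sum over $s=2^{-i/2}$ for all large integers $i$. Since $e_P\in L^1$, the series in (\ref{wiener}) converges.
\end{proof}

\subsection{A test along rays in \texorpdfstring{$\HH^n$}{hyperbolic space}}

Let $(r,\theta)$ be polar coordinates in $\HH^n$, $n\ge2$, and let $|\cdot|$ be the normalized measure on $\mathbb{S}^{n-1}$. We call $\rho$ \textit{slowly varying} if $\rho(x)\le C\rho(x')$ whenever $d(x,x')\le1$. Set
\[\kappa=(n-1)\Big(\frac1{q(p-1)}-1\Big),\qquad\Sigma=\Big\{\theta:\int_0^\infty\rho(r,\theta)e^{-\kappa r}dr=\infty\Big\}.\]

\begin{theorem}\label{hyper}
If $\rho$ is slowly varying on $\HH^n$, then $\gamma=|\Sigma|$. In particular, \emph{(\ref{eq})} conserves mass if and only if almost every direction belongs to $\Sigma$.
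\end{theorem}

\begin{proof}
With $\tau=\frac{n-1}{p-1}$ we have $G\simeq e^{-\tau r}$, and $G^\sigma d\mu\simeq e^{-\kappa r}dr\,d\theta$ for $r\ge1$. As $\omega_s$ is radial, Lemma \ref{flux} and Fatou's lemma give
\begin{equation}\label{rays}
\Phi(v)\le\int_{\mathbb{S}^{n-1}}\limsup_{r\to\infty}\Big(\frac vG\Big)^{p-1}(r,\theta)\,d\theta\quad\text{for }v\in\PP.
\end{equation}

For $x=(r_0,\theta)$, let $H_x$ be the open half-space that does not contain the origin and is bounded by the hyperplane orthogonal to the ray at $x$. Denoting by $d$ the distance to $\partial H_x$, the function $\int_d^\infty(\cosh t)^{-\tau}dt\simeq e^{-\tau d}$ is $p$-harmonic in $H_x$. If $v\in\PP$ is continuous and $p$-subharmonic in $H_x$, comparison with this function yields
\begin{equation}\label{barrier}
\frac vG(r,\theta)\le C\,\frac{\sup_{H_x}v}{G(x)}\quad\text{for all }r>r_0.
\end{equation}

\emph{Lower bound.} Let $v=w_j$, which is continuous and is $p$-subharmonic outside a compact set. For $k\in\mathbb{N}$ put $z_k(x)=\sup_{B(x,k)}v/G(x)$. Far from the origin, the mean value inequality gives $(z_kG)^\sigma(x)\le C_k\int_{B(x,k+1)}v^\sigma$. As $\rho$ is slowly varying, it follows that $\int z_k^\sigma G^\sigma\rho<\infty$. Hence, for a.e. $\theta\in\Sigma$,
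\[\liminf_{r\to\infty}z_k(r,\theta)=0\quad\text{for all }k.\]
For $x'\in H_x$ we have $r(x')\ge r(x)+d(x,x')-C$. Since $v\le G$, this implies
\[\sup_{H_x}v\le\big(z_k(x)+Ce^{-\tau k}\big)G(x).\]
By (\ref{barrier}), $v/G\to0$ along almost every ray with direction in $\Sigma$. So $\Phi(w_j)\le1-|\Sigma|$ by (\ref{rays}), and $\gamma\ge|\Sigma|$ by Proposition \ref{dual}(ii).

\emph{Upper bound.} For $x=(r,\theta)$, let $I_x\subset\mathbb{S}^{n-1}$ be the cap with center $\theta$ and radius $e^{-r}$. Given a cap $I$ with center $\theta_I$ and radius $\ell$, put $x_I=(\log_+(1/\ell),\theta_I)$. If $I_x\subset I$, then $d(x_I,x)\le r(x)-r(x_I)+1$. Thus on $\{x:I_x\subset I\}$ the function $G$ is dominated by $Ce^{-\tau r(x_I)}$ times the translate of $G$ centered at $x_I$. It follows that $\gm(\{x:I_x\subset I\})\le C|I|$. By Vitali's covering lemma and Lemma \ref{green}, every measurable $\Theta\subset\mathbb{S}^{n-1}$ satisfies
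\begin{equation}\label{tent}
\gm(\Theta^*)\le C|\Theta|,\qquad\text{where }\Theta^*=\{x:|I_x\cap\Theta|>\tfrac12|I_x|\}.
\end{equation}

Fix $\varepsilon>0$ and let $\Theta=\{\theta:\int_0^\infty\rho e^{-\kappa r}dr>\Lambda\}$, with $\Lambda$ so large that $|\Theta|\le|\Sigma|+\varepsilon$. For $x=(r,\theta)\notin\Theta^*$ we have
\[\rho(x)\le\frac C{|I_x|}\int_{I_x\setminus\Theta}\rho(r,\theta')\,d\theta'.\]
By Fubini's theorem, $\int_{\HH^n\setminus\Theta^*}G^\sigma\rho<\infty$. Choose a compact set $K\subset\Theta$ with $|\Theta\setminus K|<\varepsilon$, and put
\[E_a=\{x:r(x)>a,\ I_x\cap K\neq\emptyset\}.\]
Up to a bounded set, $\Theta^*$ is contained in $(\Theta\setminus K)^*\cup E_a$. By (\ref{tent}), $\gamma\le C\varepsilon+\Phi(R_{E_a})$.

Truncation shows that $R_{E_a}\le Ce^{-\tau a}$. For each $\theta\notin K$ there is a point $x$ on the corresponding ray such that $H_x$ meets none of the sets $E_a$. By (\ref{harm}), $R_{E_a}$ is $p$-harmonic in $H_x$. Hence, by (\ref{barrier}), the integrand in (\ref{rays}) for $v=R_{E_a}$ tends to $0$ at $\theta$ as $a\to\infty$. Therefore $\limsup_{a\to\infty}\Phi(R_{E_a})\le|K|$, and $\gamma\le|\Sigma|+C\varepsilon$.
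\end{proof}

\section{Quasi-isometric manifolds}\label{secqi}

\begin{proof}[Proof of Theorem \ref{qiint}]
By Beurling and Ahlfors \cite{BA}, there is a quasisymmetric homeomorphism of $\mathbb{S}^1$ that maps a compact set $K$ of positive measure onto a null set $K'$. By \cite{DoE}, it is the boundary map of a bi-Lipschitz diffeomorphism $\Psi$ of $\HH^2$. Let $\Gamma$ be the union of the rays from the origin with directions in $K$. For a large constant $\Lambda$, choose smooth densities
\[\rho_1(x)\simeq(1+r(x))^{-p}e^{\Lambda d(x,\Gamma)},\qquad\rho_2=\rho_1\circ\Psi^{-1}.\]
Both are slowly varying, and $\kappa\ge0$ because $q(p-1)\le1$.

For $\theta\in K$ we have $\int_0^\infty\rho_1e^{-\kappa r}dr\le C\int_0^\infty(1+r)^{-p}dr<\infty$. By Theorem \ref{hyper}, equation (\ref{eq}) with density $\rho_1$ does not conserve mass.

Now let $\theta\notin K'$. As $r\to\infty$, the point $x=\Psi^{-1}(r,\theta)$ tends to a boundary point outside $K$. Hence $d(x,\Gamma)\ge r(x)-C_\theta\ge cr-C_\theta$, with $c$ depending only on $\Psi$. If $c\Lambda>\kappa$, then $\int_0^\infty\rho_2e^{-\kappa r}dr=\infty$. Since $|K'|=0$, equation (\ref{eq}) with density $\rho_2$ conserves mass.

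It remains to remove the densities. Let $M_i=\HH^2\times(\R/\mathbb{Z})$ with the metric
\[\rho_i^{2/p}g_{\HH^2}+\rho_i^{2(p-2)/p}d\vartheta^2.\]
It is complete, because $\rho_i^{1/p}\ge c/(1+r)$. The map $\Psi\times\mathrm{id}:M_1\to M_2$ is bi-Lipschitz. For functions independent of $\vartheta$,
\[\int_{M_i}v=\int_{\HH^2}v\rho_i,\qquad\int_{M_i}|\nabla v|^p=\int_{\HH^2}|\nabla v|^p.\]
By uniqueness, the minimizer of (\ref{funct}) on $M_i$ is independent of $\vartheta$ whenever $\phi$ is. So, for such initial functions, the solutions of $\partial_tu=\Delta_pu^q$ on $M_i$ are the solutions of (\ref{eq}) on $\HH^2$ with density $\rho_i$. In particular, mass is not conserved on $M_1$. Every bounded compactly supported function on $M_2$ is dominated by one that is also independent of $\vartheta$. By (\ref{mono}) and density, mass is conserved on $M_2$.
\end{proof}

\begin{remark}\label{remliou}
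If $\Lambda>\kappa$, then $\int_0^\infty\rho_1e^{-\kappa r}dr=\infty$ for all $\theta\notin K$. Hence $\int_{M_1}G^{1/q}=\infty$. By the proof of Corollary \ref{cor}(iii), the one-ended manifold $M_1$ has the $L^{1/q}$-Liouville property, although mass is not conserved on it. So (\ref{criterion}) cannot be reduced to the single set $\Omega=M$.
\end{remark}

\end{document}
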